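\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}^e}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Willis and two-scale impedances of periodic media: exact factorization and optimal region of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meng and Guzina found, by a formal second-order expansion, that the Willis and two-scale effective impedances of the periodic scalar wave equation differ by a factor which modulates the source term. We prove that this relationship is the truncation of an exact identity between convergent series, and we determine where the series converge. The analysis covers bounded measurable coefficients, monopole and dipole sources, and systems such as elastodynamics. Let $c_-$ and $c_+$ be lower and upper bounds for the wave speeds, and let $\delta(k)$ be the distance from the wavenumber $k$ to the nonzero reciprocal lattice vectors. For a cubic cell, all series converge whenever $\max(c_+|k|,|\omega|)<c_-\delta(k)$. For vector waves in two and three dimensions this region is \emph{exactly optimal}. For scalar waves in one dimension the optimal region is larger, and extends over the whole first Brillouin zone at any contrast. For scalar waves in two and three dimensions the frequency bound is exact, and the wavenumber radius is optimal within a factor $1.21$ (anisotropic media) or $2.6$ (isotropic media), uniformly in the contrast.
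\end{abstract}

\section{Introduction}

The mean motion of a periodic composite can be described in two ways. Willis' theory \cite{W11,NSK12} averages the forced wave equation exactly, and yields an effective impedance $Z^e(k,\omega)$ that is nonlocal in space and time. Two-scale homogenization \cite{BLP78,WG15} solves a hierarchy of static cell problems, and yields an impedance $\cZ(k,\omega)$ as a long-wavelength, low-frequency (LW-LF) series. The two agree at the leading order, up to a sign convention \cite{NHA16}. Meng and Guzina \cite[Theorem 4.1]{MG} showed that, for scalar waves,
\begin{equation}\label{MGid}
Z^e_2=M_2^{-1}\cZ_2\quad\text{through the terms of degree four in }(k,\omega),
\end{equation}
where the subscript denotes the second-order approximation and $M_2$ is a quadratic polynomial that multiplies the source in the two-scale model. Their derivation is formal, and it excludes the quasi-static sound cone.

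Much is now known near $(k,\omega)=0$. Allaire, Briane and Vanninathan \cite{ABV16} compared the two-scale and Bloch expansions at the first dispersive order, and Benoit and Gloria \cite{BG19} used Taylor expansions of Bloch waves of every order. Allaire, Lamacz and Rauch \cite{ALR} reduced the equation for the mean field to a normal form by applying a formal differential operator to the source, which is an all-order formal counterpart of \eqref{MGid}. Duerinckx, Gloria and Ruf \cite{DGR} related the two families of correctors at all orders and proved summability for band-limited sources and sufficiently small period; they also indicate the extension to systems and variable density. Related results concern the analyticity of the static symbol near the origin \cite{DGL}, sources at finite frequency \cite{MOG}, and second-order elastodynamics \cite{CBR}. In one dimension, L\'oczi and Ketcheson \cite{LK} recently proved that the homogenized dispersion series converges to the acoustic branch for long waves. At real wavenumbers, Birman and Suslina \cite{BS} isolate the acoustic eigenvalues in an explicit ball, whose radius has the same order in the contrast as ours.

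A user of either model needs to know how far into the $(k,\omega)$ space the comparison holds and the expansions can be summed. To our knowledge, the largest such region has not been identified. In this study we prove the exact identity $Z^e=M^{-1}\cZ$, together with the convergence of all series, on an explicit region that depends only on the cell and on two wave speeds (Theorem~\ref{main}). We then enlarge the region for scalar waves in one dimension (Theorem~\ref{oneD}) and establish optimality (Theorem~\ref{opt}). The main difficulty is to show that, at \emph{complex} wavenumbers and up to the optimal threshold, the acoustic eigenspace stays separated from the other modes and contains no nonzero field of zero mean. Both facts will follow from one inequality for an indefinite quadratic form.

\section{Preliminaries}

Let $Y=\prod_{j=1}^d(0,\ell_j)$, $d=1,2,3$, be the unit cell. We write $\av{\cdot}$ for the $Y$-average, $(u,v)=\av{u\cdot\bar v}$, $\|u\|^2=(u,u)$ and $u^\circ=u-\av u$. A plane-wave body force $fe^{ik\cdot x}$ and eigenstrain $\gamma e^{ik\cdot x}$, with $f$ and $\gamma$ constant, generate a Bloch wave whose periodic part $u:Y\to\C^n$ solves
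\begin{equation}\label{cell}
-\omega^2\rho u-\nabla_k\cdot\big(G(\nabla_ku-\gamma)\big)=f,\qquad \nabla_ku=\nabla u+ik\otimes u .
\end{equation}
Here $\rho(x)$ is a real scalar and $G(x)$ is a real symmetric linear map on $d\times n$ matrices. Both are measurable and $Y$-periodic. Put $G[X]=GX:\bar X$. We assume that there are constant real symmetric tensors $G_\pm$ and positive numbers $g_\pm,\rho_\pm$ such that
\begin{equation}\label{bounds}
\begin{gathered}
G_-\le G(x)\le G_+,\qquad \rho_-\le\rho(x)\le\rho_+,\\
G_-[p\otimes a]\ge g_-|p|^2|a|^2,\qquad G_+[p\otimes a]\le g_+|p|^2|a|^2\qquad(p\in\R^d,\ a\in\C^n).
\end{gathered}
\end{equation}
The associated wave speeds are
\[
c_-=\sqrt{g_-/\rho_+},\qquad c_+=\sqrt{g_+/\rho_-},
\]
and $\cC(c_-,c_+)$ denotes the class of media that admit bounds \eqref{bounds} with these speeds.

\begin{remark}
The setting of \cite{MG} is $n=1$ with scalar $G$, where $g_\pm$ are the bounds of $G$. Elastodynamics corresponds to $n=d$. If the stiffness lies between two isotropic tensors, then $g_-$ is the shear modulus of the lower one and $g_+$ is the P-wave modulus of the upper one.
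\end{remark}

Let $H=H^1_p(Y)^n$ be the periodic Sobolev space, $H_0$ its zero-mean subspace, and $H^*$ its antidual. Averages of elements of $H^*$ are defined by testing with constants, and operators act on matrices column by column. For complex $k$ and $\omega$, define $A(k),L:H\to H^*$ by
\[
(A(k)u,v)=(G\nabla_ku,\nabla_{\bar k}v),\qquad L=A(k)-\omega^2\rho .
\]
Then \eqref{cell} reads $Lu=f-\nabla_k\cdot(G\gamma)$. By \eqref{bounds} and Parseval's identity, $A(0)$ is coercive on $H_0$. Since $L-A(0)$ is compact, $L$ is Fredholm of index zero. Moreover $\cA(k)=\rho^{-1}A(k)$, regarded as an operator in the $\rho$-weighted space $L^2(Y)^n$, is a holomorphic family of type (B) with compact resolvent. Thus its Riesz projections are holomorphic in $k$, and have constant rank, as long as the contour avoids the spectrum \cite[Ch.~VII]{Kato}. For real $k$ the operator is self-adjoint, with eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$.

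Finally, let $\Xi$ be the set of \emph{nonzero} vectors of the reciprocal lattice $\prod_j(2\pi/\ell_j)\mathbb Z$, and put
\[
\delta(k)=\min_{\xi\in\Xi}|k+\xi|\quad(k\in\R^d),\qquad k_*=\frac{c_-}{c_++c_-}\,\delta(0).
\]

\subsection{Willis' effective impedance}

Call $(k,\omega)\in\C^{d+1}$ \emph{regular} if $u=0$ is the only $u\in H_0$ for which $Lu$ is constant. By the Fredholm alternative, at a regular point there are a unique matrix field $\Psi$ and a unique constant $n\times n$ matrix $Z^e$ with
\begin{equation}\label{Willis}
L\Psi=Z^e,\qquad\av\Psi=I .
\end{equation}
The regular points form an open set, containing the origin, on which $Z^e$ is holomorphic. If $L$ is also invertible and $w=L^{-1}I$, then $\Psi=wZ^e$, so that $Z^e=\av w^{-1}$. Hence $Z^e$ is the Willis impedance of \cite{MG}, continued across the dispersion branches; compare \cite{NSK12}.

\subsection{Two-scale effective impedance}\label{ts}

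The two-scale correctors of all orders are generated by the formal series $\Phi=\sum_{j\ge0}\Phi_j(k)$ and $\Lambda=\sum_{j\ge1}\Lambda_j(k)$ solving
\begin{equation}\label{Bloch}
A(k)\Phi=\rho\,\Phi\Lambda,\qquad\av\Phi=I,\qquad\Phi_0=I .
\end{equation}
The matrix fields $\Phi_j$ and the constant matrices $\Lambda_j$ are homogeneous polynomials of degree $j$ in $k$. On splitting $A(k)=A_0+A_1(k)+A_2(k)$ by degree and setting $\Phi_{-1}=0$, this means
\[
A_0\Phi_j-\rho\Lambda_j=-A_1\Phi_{j-1}-A_2\Phi_{j-2}+\rho\sum_{l=1}^{j-1}\Phi_{j-l}\Lambda_l,\qquad\av{\Phi_j}=0\qquad(j\ge1).
\]
The hierarchy has a unique solution, because $(\phi,m)\mapsto A_0\phi-\rho m$ is an isomorphism from $H_0\times\C^n$ to $H^*$. For the same reason, the holomorphic implicit function theorem gives convergence near $k=0$. The two-scale impedance is
\begin{equation}\label{twoscale}
\cZ=-\av{L\Phi}=ik\cdot\av{G\nabla_k\Phi}+\omega^2R=R\,(\omega^2-\Lambda),\qquad R=\av{\rho\Phi}.
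\end{equation}
For $n=1$ one has $\Phi_j=\chi^{(j)}:(ik)^j$, where $\chi^{(1)},\chi^{(2)},\chi^{(3)}$ are the cell functions of \cite{WG15,MG}. In the notation of those papers,
\[
\cZ=\sum_{j\ge0}\big(\mu^{(j)}:(ik)^{j+2}+\omega^2\rho^{(j)}:(ik)^j\big).
\]

\section{Eigenspace representation of the modulation factor}

We first isolate the algebraic part of the comparison. Fix $(k,\omega)\in\C^{d+1}$, and let $P$ be a Riesz projection of $\cA(k)$ whose range $E$ has dimension $n$. Adapting a term from \cite{MG}, call $E$ \emph{visible} if both $u\mapsto\av u$ and $u\mapsto\av{\rho u}$ are injective on $E$. In that case $E$ has a unique basis $\Phi$ with $\av\Phi=I$. This basis satisfies $A(k)\Phi=\rho\Phi\Lambda$ for a constant matrix $\Lambda$, the matrix $R=\av{\rho\Phi}$ is invertible, and \eqref{twoscale} defines $\cZ$.

\begin{Prop}\label{alg}
Assume that $E$ is visible, that $(k,\omega)$ is regular, and that $\omega^2$ is not an eigenvalue of $\cA(k)$ on $\ker P$. Then the cell problem
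\begin{equation}\label{eta}
L\eta+\rho\,\Phi m=f-\nabla_k\cdot(G\gamma),\qquad(\eta,m)\in H_0\times\C^n,
\end{equation}
has a unique solution. Define the linear maps $M$ and $N$ by $Mf+N\gamma=-Rm$. A field $u$ solves \eqref{cell} if and only if
\begin{equation}\label{eff}
u=\Phi\av u+\eta\qquad\text{and}\qquad\cZ\av u=Mf+N\gamma .
\end{equation}
Furthermore, $M$ is invertible and
\begin{equation}\label{fact}
Z^e=M^{-1}\cZ .
\end{equation}
\end{Prop}

\begin{proof}
The left side of \eqref{eta} defines a Fredholm operator of index zero. If it vanishes, then $(\cA(k)-\omega^2)\eta\in E$, so $(I-P)\eta=0$. Thus $\eta\in E\cap H_0=\{0\}$, and then $m=0$. This gives unique solvability.

Any $u\in H$ can be written as $\Phi\av u+\eta'$ with $\eta'\in H_0$, and then
\[
Lu=L\eta'+\rho\,\Phi(\Lambda-\omega^2)\av u .
\]
By uniqueness in \eqref{eta}, $u$ solves \eqref{cell} exactly when $\eta'=\eta$ and $(\Lambda-\omega^2)\av u=m$. Multiplication by $-R$ gives \eqref{eff}.

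Applying \eqref{eff} to $u=\Psi a$, $f=Z^ea$, $\gamma=0$ yields $\cZ=MZ^e$. If $Mf=0$, then the solution of \eqref{eta} with $\gamma=0$ has $m=0$, so $L\eta=f$. Regularity forces $\eta=0$, whence $f=0$.
\end{proof}

\begin{remark}
Let $\eta$ be the matrix solution of \eqref{eta} with $f=I$, $\gamma=0$. Averaging gives
\[
M=-I-ik\cdot\av{G\nabla_k\eta}-\omega^2\av{\rho\eta}.
\]
At the origin the operator in \eqref{eta} is $(\eta,m)\mapsto A_0\eta+\rho m$. Hence every Taylor coefficient of $M$ and $N$ is obtained from static cell problems.
\end{remark}

\begin{remark}
Identity \eqref{fact} contains \eqref{MGid}. For $n=1$ the transpose of $A(k)$ is $A(-k)$, so $Z^e$ is even in $k$. Therefore $\cZ=MZ^e$ remains true when $\cZ$ and $M$ are replaced by their even parts. The even part of $\cZ$, through degree four, is $\cZ_2$. Writing $\eta=\eta^{(0)}+\eta^{(1)}\cdot ik+\cdots$, the even part of $M$ through degree two is
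\[
-1-\av{G(\nabla\eta^{(1)}+I\eta^{(0)})}:(ik)^2-\av{\rho\eta^{(0)}}\omega^2,
\]
which is the polynomial $M_2$ of \cite{MG}.
\end{remark}

\section{Convergence of the LW-LF expansions and comparison of the two models}

\subsection{The main result}

The LW-LF series of a quantity at $(k,\omega)$ is its Taylor series in $\epsilon$ along the ray $(\epsilon k,\epsilon\omega)$. We write $[\,\cdot\,]_j$ for the Taylor polynomial of degree $j$. Define
\begin{equation}\label{region}
\cR=\big\{(k,\omega)\in\R^d\times\R:\ \max(c_+|k|,|\omega|)<c_-\delta(k)\big\}.
\end{equation}
The condition $c_+|k|<c_-\delta(k)$ holds in particular for $|k|<k_*$. When $c_+=c_-$ it describes the open first Brillouin zone.

\begin{theorem}\label{main}
Let the medium belong to $\cC(c_-,c_+)$, and let $(k,\omega)\in\cR$.
\begin{enumerate}
\item[(a)] The series $\sum\epsilon^j\Phi_j(k)$, in $H^1$, and $\sum\epsilon^j\Lambda_j(k)$ have radius of convergence greater than one. At $\epsilon=1$ the columns of $\Phi$ span the eigenspace $E$ of $\lambda_1(k),\dots,\lambda_n(k)$. Moreover
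\begin{equation}\label{corr}
\sum_{j\ge1}\|\Phi_j(k)a\|^2\le\frac{\rho_-}{\rho_+}|a|^2\qquad(a\in\C^n).
\end{equation}
\item[(b)] Proposition~\ref{alg} applies to $E$. Thus the effective equation \eqref{eff} and the identity $Z^e=M^{-1}\cZ$ hold exactly at $(k,\omega)$, on or off the dispersion branches.
\item[(c)] Suppose that $Y$ is a cube, or that $|k|<k_*$, or more generally that
\begin{equation}\label{star}
c_-\delta(sk)>c_+\sqrt{1-s^2}\,|k|\qquad(0\le s\le1).
\end{equation}
Then the LW-LF series of $Z^e$, $\cZ$, $M$, $M^{-1}$ and $N$ have radius of convergence greater than one, and sum to these quantities at $\epsilon=1$. There are $C>0$ and $\theta<1$, depending on the medium and on $(k,\omega)$, such that at $(\epsilon k,\epsilon\omega)$
\begin{equation}\label{trunc}
\big|[M]_j\,Z^e-[\cZ]_{j+2}\big|\le C\theta^j|\epsilon|^{j+3}\qquad(j\ge0,\ |\epsilon|\le1).
\end{equation}
\end{enumerate}
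\end{theorem}

\begin{remark}
For unit vectors $e$ and $a$, \eqref{corr} gives $\|\Phi_j(e)a\|\le(\rho_-/\rho_+)^{1/2}k_*^{-j}$ for every $j\ge1$. This bound on the correctors contains no unspecified constant.
\end{remark}

\subsection{The acoustic eigenspace at complex wavenumbers}\label{acoustic}

Fix a real $k$ with $c_+|k|<c_-\delta(k)$, and let $\epsilon=s+it$ with $|\epsilon|\le1$. Write $g_\pm=g_m\pm g_h$ and $\rho_\pm=\rho_m\pm\rho_h$. For $\lambda\in\C$ put
\begin{gather*}
\lambda_c=\frac{g_m}{\rho_m}\epsilon^2|k|^2,\qquad\sigma(\lambda)=g_h|\epsilon|^2|k|^2+\rho_h|\lambda|,\\
\tau(\lambda)=g_-\delta(sk)^2-g_+t^2|k|^2-\rho_m\Re\lambda-\rho_h|\lambda| .
\end{gather*}
The following lemma tests the equation with a field that has the same fluctuation as $u$ but an arbitrary mean. Its proof, like those of the other lemmas, is given in the Appendix.

\begin{lemma}\label{basic}
Let $u\in H$, $U=\av u$, $V\in\C^n$ and $v=V+u^\circ$. Then
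\[
\Re\big((A(\epsilon k)-\lambda\rho)u,v\big)\ge\tau(\lambda)\|u^\circ\|^2+\rho_m\Re\big((\lambda_c-\lambda)U\cdot\bar V\big)-\tfrac12\sigma(\lambda)\big(|U|^2+|V|^2\big).
\]
\end{lemma}

The choice of $\lambda_c$ is what produces the optimal constant. Since $\rho_m\Re\lambda_c=g_m(|\epsilon|^2-2t^2)|k|^2$ and $\rho_m|\lambda_c|=g_m|\epsilon|^2|k|^2$, we have
\begin{equation}\label{radii}
\frac{\tau(\lambda_c)}{\rho_+}=c_-^2\big(\delta(sk)^2+t^2|k|^2\big)-|\lambda_c|,\qquad
\frac{\sigma(\lambda_c)}{\rho_-}=c_+^2|\epsilon|^2|k|^2-|\lambda_c| .
\end{equation}
As $\Xi=-\Xi$, $c_+\ge c_-$ and $|\epsilon|\le1$, the first number exceeds the second by
\[
\min_{\xi\in\Xi}c_-^2\big(|\xi|^2+2s\,k\cdot\xi\big)-(c_+^2-c_-^2)|\epsilon|^2|k|^2\ \ge\ c_-^2\delta(k)^2-c_+^2|k|^2>0 .
\]
Let $r=r(\epsilon)$ be the average of the two numbers in \eqref{radii}. Then
\begin{equation}\label{gap}
0\le\sigma(\lambda_c)<r\rho_-,\qquad\tau(\lambda_c)>r\rho_+ .
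\end{equation}
Define
\[
T=r^{-1}\big(\cA(\epsilon k)-\lambda_c\big),\qquad Q(u)=\rho_+\|u^\circ\|^2-\rho_-|\av u|^2 .
\]

\begin{Prop}\label{cone}
For every nonzero $u$ in the domain of $T$, one has $Q(Tu)>Q(u)$.
\end{Prop}

\begin{proof}
Let $w=Tu$, $U=\av u$, $W=\av w$ and $v=u^\circ-W$. Then $((A(\epsilon k)-\lambda_c\rho)u,v)=r(\rho w,v)$. Since $w+v=w^\circ+u^\circ$ and $\av{w-v}=2W$, polarization gives
\[
\Re(\rho w,v)\le\tfrac14\rho_+\|w+v\|^2-\tfrac14\rho_-\|w-v\|^2\le\tfrac12\rho_+\big(\|u^\circ\|^2+\|w^\circ\|^2\big)-\rho_-|W|^2 .
\]
On the other hand, Lemma~\ref{basic} with $\lambda=\lambda_c$, together with \eqref{gap} and $u\ne0$, gives
\[
\Re(\rho w,v)>\rho_+\|u^\circ\|^2-\tfrac12\rho_-\big(|U|^2+|W|^2\big).
\]
The two inequalities combine to $Q(u)<Q(w)$.
\end{proof}

\begin{remark}
Reversing the sign of part of a test function is the device of T-coercivity \cite{BCZ}. Proposition~\ref{cone} is used below in the same way as the cone condition in the theory of inertial manifolds \cite{MPS}.
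\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
If $Tu=zu$ with $|z|=1$, then $Q(Tu)=Q(u)$, so $u=0$. Hence the circle $|\lambda-\lambda_c|=r$ avoids the spectrum of $\cA(\epsilon k)$. Let $P(\epsilon)$ be the corresponding Riesz projection and $E(\epsilon)$ its range. The circle varies continuously with $\epsilon$ and can be frozen locally. So $P(\epsilon)$ is holomorphic as a map from $L^2$ to $H$, and has constant finite rank.

On $E(\epsilon)$ the spectral radius of $T$ is less than one. For $0\ne u\in E(\epsilon)$, Proposition~\ref{cone} therefore gives $Q(u)<Q(Tu)\le\lim_jQ(T^ju)=0$, that is,
\begin{equation}\label{vis}
\rho_+\|u^\circ\|^2<\rho_-|\av u|^2 .
\end{equation}
In particular $\av u\ne0$, and the rank is at most $n$. It equals $n$ because $E(0)$ contains the constants. Also $\av{\rho u}\neq0$, since otherwise
\[
(\rho u^\circ,u^\circ)=(\rho u,u)+\av\rho|\av u|^2\ge\rho_-|\av u|^2,
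\]
contrary to \eqref{vis}. Thus $E(\epsilon)$ is visible.

If $B$ is a local holomorphic basis of $E(\epsilon)$, the normalized basis is $\Phi=B\av B^{-1}$, and $\Lambda=R^{-1}\av{A(\epsilon k)\Phi}$. Both are holomorphic in $\epsilon$. They are so on a neighborhood of the closed unit disc, because $k$ may be replaced by a slightly larger multiple of itself. At $\epsilon=0$ they equal $I$ and $0$. By uniqueness in \eqref{Bloch}, their Taylor coefficients are $\Phi_j(k)$ and $\Lambda_j(k)$. Averaging \eqref{vis} over $|\epsilon|=1$ with $u=\Phi a$ gives \eqref{corr}.

At $\epsilon=1$, \eqref{radii} shows that the $n$ enclosed eigenvalues are smaller than $\lambda_c+r<c_-^2\delta(k)^2$. The Rayleigh quotient of $\cA(k)$ is at least $c_-^2\delta(k)^2$ on $H_0$, which has codimension $n$. Hence $\lambda_{n+1}(k)\ge c_-^2\delta(k)^2$, and the enclosed eigenvalues are the lowest $n$.
\end{proof}

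\subsection{Comparison between the effective impedances}

It remains to verify the two hypotheses of Proposition~\ref{alg} that involve the frequency. We need two geometric facts.

\begin{lemma}\label{geom}
Let $|k|<\delta(k)$ and $|s|\le1$. Then $\delta(sk)\ge|s|\,\delta(k)$. If $Y$ is a cube, then also $\delta(sk)\ge\sqrt{1-s^2}\,\delta(k)$.
\end{lemma}

Thus \eqref{star} holds throughout $\cR$ for a cube. It holds for any cell if $|k|<k_*$, because then $c_-\delta(sk)\ge c_-(\delta(0)-|k|)>c_+|k|$.

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
Put $\lambda=\epsilon^2\omega^2$. We first show that Proposition~\ref{alg} applies to $E(\epsilon)$ at $(\epsilon k,\epsilon\omega)$ whenever $\tau(\lambda)>0$. Regularity follows from Lemma~\ref{basic} with $U=V=0$. Next, suppose that $\cA(\epsilon k)u=\lambda u$ with $|\lambda-\lambda_c|>r$. Take $V=U(\lambda_c-\lambda)/|\lambda_c-\lambda|$ in Lemma~\ref{basic}, and use $\sigma(\lambda)\le\sigma(\lambda_c)+\rho_h|\lambda-\lambda_c|$. This gives
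\[
0\ge\tau(\lambda)\|u^\circ\|^2+\big(\rho_-|\lambda-\lambda_c|-\sigma(\lambda_c)\big)|U|^2 .
\]
By \eqref{gap}, $u=0$. So $\lambda$ is not an eigenvalue on $\ker P(\epsilon)$.

Now
\[
\tau(\epsilon^2\omega^2)=g_-\delta(sk)^2-g_+t^2|k|^2-\omega^2(\rho_+s^2-\rho_-t^2)
\]
is an affine function of $\omega^2$. At $\omega^2=c_-^2\delta(k)^2$ it equals
\[
g_-\big(\delta(sk)^2-s^2\delta(k)^2\big)+\rho_-t^2\big(c_-^2\delta(k)^2-c_+^2|k|^2\big),
\]
which is nonnegative by Lemma~\ref{geom}. At $\omega=0$ it is positive if $t=0$. Under \eqref{star} it is positive at $\omega=0$ for all $|\epsilon|\le1$, since $t^2\le1-s^2$ and $g_+/g_-\le c_+^2/c_-^2$. In either case $\tau(\epsilon^2\omega^2)>0$ for $|\omega|<c_-\delta(k)$. Taking $\epsilon=1$ proves (b).

Under \eqref{star}, the operators in \eqref{Willis} and \eqref{eta} are holomorphic in $\epsilon$ and invertible on the closed unit disc, and so is $M$. Hence all quantities in (c) are holomorphic on a larger disc. By \eqref{twoscale}, $\cZ=O(\epsilon^2)$, and so $Z^e=O(\epsilon^2)$. Cauchy's estimates, applied to
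\[
[M]_jZ^e-[\cZ]_{j+2}=([M]_j-M)Z^e+(\cZ-[\cZ]_{j+2}),
\]
give \eqref{trunc}.
\end{proof}

\section{Extension to the whole Brillouin zone in one dimension}

Let $d=n=1$ and $Y=(0,1)$. In this case the contrast does not restrict the wavenumber. Write $\Sigma=\{k\in\C:|\Re k|<\pi\}$. For real $k$, let $\nu(k)$ be the minimum of $(A(k)u,u)/(\rho u,u)$ over $H_0\setminus\{0\}$, so that $\nu(k)\ge c_-^2\delta(k)^2$.

\begin{theorem}\label{oneD}
The functions $\Phi$ and $\Lambda$ extend holomorphically to $\Sigma$, and $R\ne0$ there. In particular, the two-scale series converge for all $|k|<\pi$. For $-\pi<k<\pi$ one has $\Lambda(k)=\lambda_1(k)<\nu(k)$, and \eqref{eff}--\eqref{fact} hold for $\omega^2<\nu(k)$, a set that contains the entire acoustic branch over the open zone. The conclusions of Theorem~\ref{main}(c) hold on
\[
\cR_1=\big\{(k,\omega)\in\R^2:\ |k|<\pi,\ |\omega|<c_-(2\pi-|k|)\big\}.
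\]
\end{theorem}

The continuation of $\lambda_1$ to $\Sigma$ is classical for Hill's operator \cite{Kohn,MO}. Here we also need visibility and a bound on the other eigenvalues, so we give a direct argument. Call an eigenfunction of $\cA(k)$ \emph{acoustic} if it has no zeros and its winding number over a period is zero.

\begin{lemma}\label{wind}
Let $k\in\Sigma$ and $\cA(k)\phi=\lambda\phi$ with $\phi\ne0$.
\begin{enumerate}
\item[(i)] $\phi$ is acoustic if and only if its values lie in a closed sector with vertex $0$ and opening $|\Re k|$.
\item[(ii)] If $\phi$ is acoustic, then $|\lambda|\le C|k|^2$, where $C$ depends only on $g_\pm,\rho_\pm$. Otherwise $|\lambda|\ge c_-^2(2\pi-|\Re k|)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{oneD}]
For $k\in\Sigma\setminus\{0\}$ all eigenspaces are one-dimensional, since the monodromy matrix has determinant one and so cannot equal $e^{ik}I$. For $k=0$, Lemma~\ref{wind}(ii) shows that the acoustic eigenfunctions are the constants, whose eigenvalue is simple. We may therefore speak of acoustic eigenvalues.

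Let $\lambda^{(l)}$ be an eigenvalue of $\cA(k^{(l)})$, with $(k^{(l)},\lambda^{(l)})\to(k,\lambda)\in\Sigma\times\C$. The normalized eigenfunctions are bounded in $H^1$. Hence every subsequence has a further subsequence that converges uniformly to an eigenfunction for $(k,\lambda)$. Being acoustic is an open condition by definition, and a closed one by Lemma~\ref{wind}(i). So, for large $l$, $\lambda^{(l)}$ is acoustic exactly when $\lambda$ is.

By Lemma~\ref{wind}(ii), acoustic eigenvalues are locally bounded. Their total algebraic multiplicity is therefore locally constant on $\Sigma$, and equals its value $1$ at $k=0$. The acoustic eigenspace is thus holomorphic in $k$. It is visible by Lemma~\ref{wind}(i), because the sector has opening less than $\pi$. This proves the first claim.

Along $(-\pi,\pi)$ the acoustic eigenvalue stays simple, so it stays the lowest. If $\nu(k)=\lambda_1(k)$, a minimizer in $H_0$ would be an acoustic eigenfunction of zero mean, which is impossible. By the min-max principle, $\lambda_2(k)\ge\nu(k)$. Hence Proposition~\ref{alg} applies for $\omega^2<\nu(k)$.

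Finally, let $k$ and $\omega$ be complex, with $|k|<\pi$ and $|\omega|<c_-b$, where $b=2\pi-|k|$. By Lemma~\ref{wind}(ii), $\omega^2$ is not a non-acoustic eigenvalue. Suppose that $u\in H_0$ and $Lu$ is constant, and let $p=(G\nabla_ku)^\circ$. Then $-\nabla_kp=\omega^2(\rho u)^\circ$ and $g_-\|\nabla_ku\|^2\le(p,\nabla_ku)$. Since $\|\nabla_kv\|\ge b\|v\|$ on $H_0$,
\[
g_-b\|u\|\le g_-\|\nabla_ku\|\le\|p\|\le b^{-1}|\omega|^2\rho_+\|u\|,
\]
which forces $u=0$. So $(k,\omega)$ is regular. For $(k,\omega)\in\cR_1$, Proposition~\ref{alg} therefore applies at $(\epsilon k,\epsilon\omega)$ for all $|\epsilon|\le1$, and we conclude as for Theorem~\ref{main}(c).
\end{proof}

\section{Examples and optimality}

In this section $c_-<c_+$, and $Y=(0,1)^d$ unless stated otherwise. Thus $k_*=2\pi c_-/(c_++c_-)$. Call $(k,\omega)\in\R^{d+1}$ \emph{admissible} if the LW-LF series of both $Z^e$ and $\cZ$ converge at $\epsilon=1$ for every medium in $\cC(c_-,c_+)$ with the given $d$ and $n$. For $n=1$, let $k_{\rm an}$ be the largest radius such that the series of $\cZ$ converges for all $|k|<k_{\rm an}$, all $\omega$, and all media in the class. Define $k_{\rm iso}$ likewise for the media with scalar $G$.

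\begin{theorem}\label{opt}
\begin{enumerate}
\item[(a)] For $d=n\in\{2,3\}$, the interior of the admissible set is exactly $\cR$.
\item[(b)] For $d=n=1$, the interior of the admissible set is exactly $\cR_1$.
\item[(c)] For $n=1$ and $d\in\{2,3\}$, the interior of the admissible set contains $\cR$ and is contained in $\{|\omega|<c_-\delta(k)\}$, even if only scalar $G$ is allowed. Moreover, with $q=c_-/c_+$,
\[
k_*\le k_{\rm an}\le\frac{1+q}{1+q^2}\,k_*\le1.21\,k_*,\qquad k_*\le k_{\rm iso}\le2.6\,k_* .
\]
\end{enumerate}
\end{theorem}

The convergence assertions are contained in Theorems~\ref{main} and~\ref{oneD}. The divergence assertions follow from two families of examples.

\subsection{Weak modulation of the density}

Let $G$ be constant and $\rho=1+2\alpha\cos(\xi\cdot x)$, with $\xi\in\Xi$ and $\alpha$ small. Let $\Gamma(p)$ be the acoustic tensor, so that $A(k)(ae^{i\xi\cdot x})=\Gamma(k+\xi)ae^{i\xi\cdot x}$. If the wave speeds of the unperturbed medium lie strictly between $c_-$ and $c_+$, then the medium belongs to $\cC(c_-,c_+)$ for small real $\alpha$. By the implicit function theorem, as in Section~\ref{ts}, $Z^e$ and $\cZ$ are jointly holomorphic in $(k,\omega,\alpha)$ near the origin. Put
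\[
S(k,\lambda)=\sum_\pm\big(\Gamma(k\pm\xi)-\lambda\big)^{-1}.
\]
The term of order $\alpha$ in $\Psi$ is $\omega^2\sum_\pm(\Gamma(k\pm\xi)-\omega^2)^{-1}e^{\pm i\xi\cdot x}$. If $\Gamma(k)a=\lambda a$, the term of order $\alpha$ in $\Phi a$ is $\lambda\sum_\pm(\Gamma(k\pm\xi)-\lambda)^{-1}a\,e^{\pm i\xi\cdot x}$. Since $Z^e=\Gamma(k)-\omega^2\av{\rho\Psi}$ and $\cZ=\omega^2\av{\rho\Phi}-\Gamma(k)$, we obtain
\begin{align}
Z^e&=\Gamma(k)-\omega^2-\alpha^2\omega^4S(k,\omega^2)+O(\alpha^3),\label{B1}\\
\cZ a&=(\omega^2-\lambda)a+\alpha^2\omega^2\lambda\,S(k,\lambda)a+O(\alpha^3).\label{B2}
\end{align}
The next lemma, a consequence of Hartogs' lemma, turns a pole of the $\alpha^2$ term into divergence for an actual medium.

\begin{lemma}\label{Hartogs}
Let $F(\epsilon,\alpha)=\sum_jF_j(\alpha)\epsilon^j$ be holomorphic near the origin of $\C^2$. If this series has radius of convergence at least one for every small real $\alpha$, then so does $\sum_jF_j''(0)\epsilon^j$.
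\end{lemma}

It thus suffices to find a pole of the $\alpha^2$ term in \eqref{B1} or \eqref{B2}, evaluated at $(\epsilon k,\epsilon\omega)$, in the disc $|\epsilon|<1$. It also suffices to treat a dense subset of the complement of the region in question. We therefore assume that $\omega\ne0$, that $k$ is not orthogonal to any vector of $\Xi$, and, if $d\ge2$, that it is not parallel to one. We also assume that an inequality defining the region is strictly reversed. This is legitimate because $c_+^2|k|^2-c_-^2|k+\xi|^2$ is strictly convex in $k$, and so has no local maximum.

\medskip\noindent\emph{The frequency bound.} Let $|\omega|>c_-\delta(k)$. Choose $\xi$ with $|k+\xi|=\delta(k)$, so that $k\cdot\xi<0$. Choose $c_-<c_1<c_2<c_+$ with $|\omega|>c_1\delta(k)$. For $n=1$ take $G=c_1^2$. For $n=d\ge2$ take the Lam\'e system with shear speed $c_1$ and compressional speed $c_2$:
\begin{equation}\label{Lame}
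G[X]=c_1^2|X|^2+(c_2^2-c_1^2)|\operatorname{tr}X|^2,\qquad\Gamma(p)=c_1^2(p\cdot p)I+(c_2^2-c_1^2)\,p\otimes p .
\end{equation}
There is $\epsilon_0\in(0,1)$ with $\epsilon_0|\omega|=c_1|\epsilon_0k+\xi|$. At $\epsilon_0$ the term with $+\xi$ in $S(\epsilon k,\epsilon^2\omega^2)$ has a pole. The other term is regular there, since $|\epsilon_0k-\xi|>|\epsilon_0k+\xi|$. By \eqref{B1}, $(k,\omega)$ is not admissible. This settles the frequency bound in (a), (b) and (c).

\medskip\noindent\emph{The wavenumber bound for vector waves.} Let $c_+|k|>c_-\delta(k)$. Take $\xi$ as above, and take \eqref{Lame} with $c_2|k|>c_1\delta(k)$. Apply \eqref{B2} with $a=k$ and $\lambda=c_2^2\epsilon^2|k|^2$. There is $\epsilon_0\in(0,1)$ with $c_2\epsilon_0|k|=c_1|\epsilon_0k+\xi|$. For real $\epsilon$, the component of $(\Gamma(\epsilon k+\xi)-\lambda)^{-1}k$ orthogonal to $\epsilon k+\xi$ is
\[
\frac{k^\perp}{c_1^2|\epsilon k+\xi|^2-c_2^2\epsilon^2|k|^2},
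\]
where $k^\perp\ne0$ is the corresponding component of $k$. This is unbounded at $\epsilon_0$, while the term with $-\xi$ is again regular. Hence $(k,\omega)$ is not admissible, which proves (a).

\medskip\noindent\emph{The wavenumber bound for scalar waves.} For $n=1$ and any real $k$,
\[
S\big(\epsilon k,\Gamma(\epsilon k)\big)=\sum_\pm\frac1{\xi\cdot G\xi\pm2\epsilon\,k\cdot G\xi}.
\]
So, for $\omega\neq0$, the series of $\cZ$ diverges for some small $\alpha$ whenever $2|k\cdot G\xi|>\xi\cdot G\xi$. Take $|\xi|=2\pi$ and $k$ parallel to $G\xi$. For scalar $G$ the condition is $|k|>\pi$. This proves (b), and shows that $k_{\rm iso}\le\pi$.

For $d\ge2$, let $G$ have eigenvalues $c_1^2$ and $c_2^2$, and orient it so that $\xi$ has components $2\pi(c_2,c_1)/\sqrt{c_1^2+c_2^2}$ along two corresponding unit eigenvectors. Then $\xi\cdot G\xi=8\pi^2c_1^2c_2^2/(c_1^2+c_2^2)$ and $|G\xi|=2\pi c_1c_2$. The condition becomes $|k|>2\pi c_1c_2/(c_1^2+c_2^2)$. Letting $c_1\to c_-$ and $c_2\to c_+$ gives
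\[
k_{\rm an}\le\frac{2\pi q}{1+q^2}=\frac{1+q}{1+q^2}\,k_*\le\frac{1+\sqrt2}{2}\,k_* .
\]

\begin{remark}
The obstruction in (a) is the Bragg conversion of a compressional wave into a shear wave. When $c_2^2>2(1-1/d)c_1^2$, the operator given by \eqref{Lame} is that of an isotropic solid with positive bulk and shear moduli.
\end{remark}

\begin{remark}
For elongated cells, Theorem~\ref{main}(c) does require a condition such as \eqref{star}. Take $n=1$, $G=c^2$, $\omega\ne0$, $k\perp\xi$ and $|k|^2>|\xi|^2+\omega^2/c^2$. Then the $\alpha^2$ term of \eqref{B1} has imaginary poles in $|\epsilon|<1$. Such points occur in $\cR$ when the aspect ratio exceeds two and the contrast is small.
\end{remark}

\subsection{A bi-laminate}

It remains to bound $k_{\rm iso}$ at high contrast. Let $\rho=1$, and let $G$ equal $g_+=c_+^2$ for $0<x_1<\frac12$ and $g_-=c_-^2$ for $\frac12<x_1<1$. Take $k$ along the $x_2$-axis and put $z=k\cdot k$. Then $\cZ=\omega^2-\Lambda$, and \eqref{Bloch} becomes
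\begin{equation}\label{lam}
-(G\Phi')'+zG\Phi=\Lambda\Phi,\qquad\Phi\ \text{periodic in }x_1 .
\end{equation}
Write $\Phi=1+z\varphi+O(z^2)$. Then $(G\varphi')'=G-g_m$, so $G\varphi'$ equals $g_h(x_1-\frac14)$ on the first layer and $g_h(\frac34-x_1)$ on the second. Averaging \eqref{lam} gives $\Lambda=z\av{G\Phi}$, whence
\[
\Lambda=g_mz-\beta z^2+O(z^3),\qquad\beta=\av{G|\varphi'|^2}=\frac{g_h^2g_m}{48\,g_+g_-}.
\]

The series of $\Lambda$ has real coefficients and converges for $|z|<k_{\rm iso}^2$. The characteristic equation of \eqref{lam} is entire in $(z,\Lambda)$, so the sum is an eigenvalue throughout this disc. Testing \eqref{lam} with an eigenfunction $\phi$ gives $\Im\Lambda=\Im z\,(G\phi,\phi)/\|\phi\|^2$. Therefore $|\Im(\Lambda-g_mz)|\le g_h|\Im z|$. Put $z=\varrho e^{i\vartheta}$ and take the Fourier coefficient of $\sin2\vartheta$:
\[
\beta\varrho^2\le\frac{g_h\varrho}{\pi}\int_0^{2\pi}|\sin\vartheta\,\sin2\vartheta|\,d\vartheta=\frac{8g_h\varrho}{3\pi}\qquad(0<\varrho<k_{\rm iso}^2).
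\]
It follows that
\[
k_{\rm iso}^2\le\frac{512}{\pi}\,\frac{q^2}{1-q^4},\qquad\text{so}\qquad\frac{k_{\rm iso}}{k_*}\le2.04\,\frac{1+q}{\sqrt{1-q^4}} .
\]
The last bound is below $2.6$ for $q\le\frac14$. For $q\ge\frac14$, the earlier bound $k_{\rm iso}\le\pi$ gives $k_{\rm iso}/k_*\le(1+q)/(2q)\le2.5$. This completes the proof of Theorem~\ref{opt}.\qed

\section{Summary and conclusions}

The second-order relationship of Meng and Guzina is the truncation of the exact identity $Z^e=M^{-1}\cZ$. The factor $M$ is invertible, and one cell problem provides both $M$ and its dipole counterpart. The identity holds for scalar and vector waves on the region $\max(c_+|k|,|\omega|)<c_-\delta(k)$, dispersion branches included. For a cubic cell, all LW-LF series converge there. This is the largest possible open region for vector waves in two and three dimensions. For scalar waves in one dimension, the largest region is $\cR_1$, which spans the whole first Brillouin zone.

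Two questions are not settled here. For scalar waves with $d\ge2$, the optimal wavenumber radius is determined only within the factors of Theorem~\ref{opt}(c), although the bounds on $k_{\rm an}$ agree asymptotically at both low and high contrast. For non-cubic cells, we do not claim that condition \eqref{star} is the weakest possible.

\section{Appendix}

\noindent\textbf{Proof of Lemma~\ref{basic}.} Let $X_\pm=\frac12(\nabla_{\epsilon k}u\pm\nabla_{\bar\epsilon k}v)$, that is,
\[
X_+=\nabla_{sk}u^\circ+\tfrac i2k\otimes(\epsilon U+\bar\epsilon V),\qquad X_-=-t\,k\otimes u^\circ+\tfrac i2k\otimes(\epsilon U-\bar\epsilon V).
\]
By polarization and \eqref{bounds},
\[
\Re(A(\epsilon k)u,v)=\av{G[X_+]}-\av{G[X_-]}\ge\av{G_-[X_+]}-\av{G_+[X_-]} .
\]
The tensors $G_\pm$ are constant, and every Fourier coefficient of $X_\pm$ has the form $p\otimes a$ with $p$ real. By Parseval's identity, the right side is at least
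\[
\big(g_-\delta(sk)^2-g_+t^2|k|^2\big)\|u^\circ\|^2+\tfrac14|k|^2\big(g_-|\epsilon U+\bar\epsilon V|^2-g_+|\epsilon U-\bar\epsilon V|^2\big).
\]
The second term equals $\rho_m\Re(\lambda_cU\cdot\bar V)-\frac12g_h|\epsilon|^2|k|^2(|U|^2+|V|^2)$. Since $|\rho-\rho_m|\le\rho_h$, we also have
\[
\Re\big(\lambda(\rho u,v)\big)\le\rho_m\Re\big(\lambda(\|u^\circ\|^2+U\cdot\bar V)\big)+\rho_h|\lambda|\big(\|u^\circ\|^2+\tfrac12|U|^2+\tfrac12|V|^2\big).
\]
Subtraction gives the claim.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{geom}.} As $\delta$ is even, we may take $0\le s\le1$. The hypothesis gives $2|k\cdot\xi|<|\xi|^2$ for all $\xi\in\Xi$. Hence
\[
|sk+\xi|^2-s^2|k+\xi|^2=(1-s)\big((1+s)|\xi|^2+2s\,k\cdot\xi\big)\ge0,
\]
which proves the first claim.

For a cube, scale the reciprocal lattice to $2\mathbb Z^d$. Put $b=\max_j|k_j|<1$ and $K=|k|^2$, so that $0\le K\le3b$. Then $\delta(sk)^2=4-4sb+s^2K$, and
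\[
\delta(sk)^2-(1-s^2)\delta(k)^2=4b-K-4bs+(4-4b+2K)s^2 .
\]
This is affine in $K$. It equals $4b(1-s)+4(1-b)s^2\ge0$ at $K=0$, and $b(1-2s)^2+(4-2b)s^2\ge0$ at $K=3b$.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{wind}.} The function $y=e^{ikx}\phi$ solves $-(Gy')'=\lambda\rho y$, with $y(x+1)=e^{ik}y(x)$.

(i) The function $J=\Im(\bar yGy')$ satisfies
\[
J'=-(\Im\lambda)\rho|y|^2,\qquad J(x+1)=e^{-2\Im k}J(x).
\]
If $J$ vanishes at $x_0$, it vanishes at $x_0+1$. Then $\lambda$ is real, $J\equiv0$, and $y$ is a constant multiple of a real solution. If $J$ never vanishes, then $y$ has no zeros and its phase is monotone.

Suppose $\phi$ is acoustic. In both cases the phase $\vartheta$ of $y$ is weakly monotone, with increment $\Re k$ over a period. For $x\le x'\le x+1$, both $\vartheta(x')-\vartheta(x)$ and $(x'-x)\Re k$ lie between $0$ and $\Re k$. So the phase $\vartheta(x)-x\Re k$ of $\phi$ varies by at most $|\Re k|$.

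Conversely, suppose the values of $\phi$ lie in such a sector, whose opening is less than $\pi$. If $\phi$ had a zero, then $J\equiv0$, and the real solution would change sign there. The one-sided limits of $\phi/|\phi|$ would be opposite, which is impossible. So $\phi$ has no zeros, and its winding number is zero.

(ii) If $\lambda=0$, then $Gy'$ is constant, which forces $k=0$ and $\phi$ constant. Let $\lambda=\omega^2\ne0$, and put $v=Gy'/(i\omega)$ and $F=\Re(\bar yv)$. Then $y'=i\omega v/G$, $v'=i\omega\rho y$, and
\[
F'=-(\Im\omega)\big(|v|^2/G+\rho|y|^2\big),\qquad F(x+1)=e^{-2\Im k}F(x).
\]
As before, either $F$ never vanishes, or $F\equiv0$ and $\omega$ is real. Choose the sign of $\omega$ so that $F\ge0$.

Let $\zeta=\sqrt{g_-\rho_+}$ and $\psi=\zeta y+v$. Then $|\psi|^2\ge\zeta^2|y|^2+|v|^2>0$ and $|\psi|\ge|\zeta y-v|$. Moreover $\psi'=i\omega h\psi$, where
\[
h=\frac{h_1+h_2}2+\frac{h_1-h_2}2\,\frac{\zeta y-v}{\zeta y+v},\qquad h_1=\frac\rho\zeta,\qquad h_2=\frac\zeta G .
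\]
Thus $h$ lies in the disc whose diameter joins $h_1$ and $h_2$. It follows that $|h|\le1/c_-$ and $\Re h\ge h_0:=\min(\rho_-/\zeta,\zeta/g_+)$. Integrating $\psi'/\psi$ over a period gives $\omega\av h=k+2\pi j$, where $j$ is the winding number of $e^{-ikx}\psi$. Hence
\[
c_-|k+2\pi j|\le|\omega|\le h_0^{-1}|k+2\pi j| .
\]
It remains to see that $j=0$ exactly when $\phi$ is acoustic. If $y$ has no zeros, then $\Re(\psi/y)\ge\zeta>0$, so $j$ is the winding number of $\phi$. If $y$ has a zero, then $J\equiv F\equiv0$. In that case $e^{ik}$ and $\omega$ are real, so $\Re k=0$ and $2\pi j=\omega\av{\Re h}\ne0$.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{Hartogs}.} By Cauchy's estimates, the subharmonic functions $h_j=j^{-1}\log|F_j|$, $j\ge1$, have a common upper bound $C\ge0$ on a small closed disc centered at $\alpha=0$. By hypothesis, $\limsup_jh_j\le0$ on its real diameter.

In each half-disc, bound $h_j(\alpha)$ by the integral of its boundary values against harmonic measure, and apply Fatou's lemma to $C-h_j$. This gives $\limsup_jh_j(\alpha)\le C\varpi(\alpha)$, where $\varpi(\alpha)$ is the harmonic measure of the semicircular arc. Note that $\varpi(\alpha)\to0$ as $\alpha\to0$.

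Given $\theta>0$, there is therefore a disc $|\alpha|<2\alpha_1$ on which $\limsup_jh_j\le\theta$. Hartogs' lemma \cite[Theorem 1.6.13]{Hor} states that, for subharmonic functions with a common upper bound, a pointwise bound on the upper limit holds uniformly on compact sets up to an arbitrarily small error. So $h_j\le2\theta$ on $|\alpha|\le\alpha_1$ for all large $j$. Cauchy's estimate now yields $|F_j''(0)|\le2\alpha_1^{-2}e^{2\theta j}$. Since $\theta$ is arbitrary, the claim follows.\qed

\end{document}
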